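\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Spectral Averaging and Spectral Shift Functions]
{A Spectral Averaging Approach to Weak Convergence of Spectral Shift Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

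\begin{abstract}
We give a short proof of the theorem of Gesztesy and Nichols on weak convergence
of spectral shift functions $\xi(\cdot;H_j,H_{0,j})$ in an abstract infinite
volume limit. The proof rests on one averaging identity, obtained by
differentiating along a path of Cayley transforms. It uses no determinants,
does not split the perturbation into positive and negative parts, and treats the
trace class and Hilbert--Schmidt cases together. Under fewer hypotheses, it also
gives more: convergence holds in the weak topology of
$L^1(\bbR;(\lambda^2+1)^{-1}d\lambda)$, so that test functions need only be
bounded and measurable.
\end{abstract}

\maketitle

\section{Introduction} \label{s1}

Suppose that pairs $(H_j,H_{0,j})$, $j\in\bbN$, of self-adjoint operators
approximate a pair $(H,H_0)$ in the way that Schr\"odinger operators on large
bounded domains approximate those on the whole space. This note concerns the
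convergence of the corresponding spectral shift functions
$\xi_j=\xi(\cdot;H_j,H_{0,j})$ to $\xi=\xi(\cdot;H,H_0)$.

We first review what is known. Pointwise convergence fails in general: finite
volume spectral shift functions are integer-valued, and in 1987 Kirsch
\cite{Ki87} found that at a fixed energy they need not even stay bounded as the
volume grows. Vague convergence was established for various classes of
Dirichlet Schr\"odinger operators by Geisler, Kostrykin, and Schrader
\cite{GKS95}, by Borovyk and Makarov \cite{BM12}, and by Hislop and M\"uller
\cite{HM10}. In 2011, Gesztesy and Nichols \cite[Theorem 3.13]{GN12} gave
abstract conditions under which
\begin{equation} \label{1.1}
\lim_{j\to\infty}\int_{\bbR}\frac{\xi_j(\lambda)\,d\lambda}{\lambda^2+1}\,f(\lambda)
=\int_{\bbR}\frac{\xi(\lambda)\,d\lambda}{\lambda^2+1}\,f(\lambda)
\end{equation}
for all bounded continuous $f$. They also admit bounded Borel functions $f$ that
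are continuous almost everywhere with respect to two auxiliary absolutely
continuous measures. One-dimensional problems are treated in \cite{GN12a} and
\cite{CINP22}, and related continuity results can be found in \cite{CGLNPS16}.

The proof in \cite{GN12}, the only one we know of, begins with convergence of
Fredholm determinants and of traces of differences of resolvent powers.
Induction, partial fractions, and the Stone--Weierstrass theorem then lead to
vague convergence, which is upgraded by two theorems on positive measures.
Positivity is arranged by splitting the perturbation as $V_+-V_-$, so the
convergence assumptions are used for two intermediate pairs as well. A further
argument with modified determinants covers Birman--Schwinger operators that are
only Hilbert--Schmidt.

We instead write the integrals in \eqref{1.1} as averages of traces over the
coupling constant, see \eqref{3.4}. For continuous $f$, \eqref{1.1} then follows
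by dominated convergence. The same averaging identity, applied to a second path,
removes every continuity assumption on $f$. We have not found this last
conclusion in the literature.

The ideas we combine are classical. Formula \eqref{3.4} is a version of the
spectral averaging formula of Birman and Solomyak \cite{BS75}. Deriving it by
differentiating a trace follows Simon \cite{Si98}; for paths of unitary
operators, compare Aleksandrov and Peller \cite{AP16}. In the infinite volume
problem, Hislop and M\"uller \cite{HM10} integrate over the coupling constant
within the Feynman--Kac formula, and note that the Birman--Solomyak formula
represents their limit. Our second path comes from Krein's rank-one construction
of the spectral shift function \cite{Kr62}, and \eqref{2.6} is Aleksandrov's
disintegration formula \cite{Al87}. The resulting estimate is a relative of the
singular value bounds in \cite{CHN01} and \cite{HS02}. All the averaging
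formulas and estimates we need are proved below.

Section \ref{s2} contains two lemmas about a single pair of operators. Section
\ref{s3} proves the convergence theorem and deduces the results of \cite{GN12}.
Section \ref{s4} gives an application to Schr\"odinger operators.

We close with notation. The scalar product $(\cdot,\cdot)$ of the separable
complex Hilbert space $\cH$ is linear in its second entry. We write $\cB_1(\cH)$
and $\cB_2(\cH)$ for the trace and Hilbert--Schmidt classes, $\|\cdot\|_1$ and
$\|\cdot\|_2$ for their norms, $\|\cdot\|$ for the operator norm, and
$\rho(\cdot)$ for the resolvent set. If $T\in\cB_1(\cH)$ has singular values
$s_1(T)\geq s_2(T)\geq\cdots$, we put $r_N(T)=\sum_{k>N}s_k(T)$. This is the
trace norm distance from $T$ to the operators of rank at most $N$, so $r_N$ is
continuous on $\cB_1(\cH)$. Finally, $\|\cdot\|_\infty$ is the supremum norm and
$C_b(\bbR)$ is the space of bounded continuous functions.

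\section{Averaging Formulas for Spectral Shift Functions} \label{s2}

Throughout this section we work under the following assumption.

\begin{hypothesis} \label{h2.1}
The operators $A$ and $B$ are self-adjoint and bounded from below in $\cH$, and
$T=(B+i)^{-1}-(A+i)^{-1}\in\cB_1(\cH)$.
\end{hypothesis}

Put $d\mu(\lambda)=(\lambda^2+1)^{-1}d\lambda$. The spectral shift function
$\xi=\xi(\cdot;B,A)$ is the unique real-valued element of $L^1(\mu)$ that
vanishes near $-\infty$ and satisfies
\begin{equation} \label{2.1}
\tr\big((B-z)^{-1}-(A-z)^{-1}\big)
=-\int_{\bbR}\frac{\xi(\lambda)\,d\lambda}{(\lambda-z)^2},
\quad z\in\bbC\backslash\bbR
\end{equation}
(see \cite{Kr62}, \cite[Ch.\ 8]{Ya92}). This definition is all that we use about
$\xi$.

The Cayley transform $u(\lambda)=(\lambda-i)/(\lambda+i)=1-2i(\lambda+i)^{-1}$ is
a homeomorphism of $\bbR$ onto $\bbT\backslash\{1\}$, where $\bbT$ is the unit
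circle. It carries $\mu$ to the rotation invariant measure $m$ on $\bbT$ of total
mass $\pi$. Each power $u^n$, $n\in\bbZ$, is a polynomial in $(\lambda+i)^{-1}$
or in $(\lambda-i)^{-1}$, and $(u^n)'=2in\,u^n/(\lambda^2+1)$. Hence \eqref{2.1}
and its $z$-derivatives at $z=\pm i$ give
\begin{equation} \label{2.2}
\tr\big(u(B)^n-u(A)^n\big)=2in\int_{\bbR}u^n\,\xi\,d\mu,\quad n\in\bbZ.
\end{equation}

\begin{lemma} \label{l2.2}
Assume Hypothesis \ref{h2.1}. Let $U(t)$, $t\in[0,\tau]$, be unitary operators
with $U(0)=u(A)$ and $U(\tau)=u(B)$. Suppose that $U(\cdot)-U(0)$ is a Lipschitz
map into $\cB_1(\cH)$, differentiable at all but countably many points, and write
$U'(t)=2iG(t)U(t)$. Then there is a constant $c$ such that
\begin{equation} \label{2.3}
\int_{\bbR}(g\circ u)\,(\xi-c)\,d\mu=\int_0^\tau\tr\big(G(t)\,g(U(t))\big)\,dt
\end{equation}
for all bounded Borel functions $g$ on $\bbT$.
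\end{lemma}

\begin{proof}
Since $\|G(\cdot)\|_1$ is bounded, the spectral theorem and dominated
convergence show that the right-hand side of \eqref{2.3} equals
$\int_{\bbT}g\,d\nu$ for a finite complex Borel measure $\nu$. (The integrand is
measurable for trigonometric polynomials $g$, and this property is preserved
under bounded pointwise limits.) By the product rule and cyclicity of the trace,
\[
\frac{d}{dt}\tr\big(U(t)^n-U(0)^n\big)=2in\tr\big(G(t)U(t)^n\big),\quad n\in\bbZ.
\]
Integrate over $[0,\tau]$ and compare with \eqref{2.2}. It follows that $\nu$ and
the image of $\xi\,d\mu$ under $u$ have the same Fourier coefficients for all
$n\neq0$. They therefore differ by a multiple of $m$.
\end{proof}

Lemma \ref{l2.2} alone suffices for continuous test functions. For discontinuous
ones we use the following consequence.

\begin{lemma} \label{l2.3}
Assume Hypothesis \ref{h2.1}, and let $h$ be a bounded Borel function on $\bbR$
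with $\int_{\bbR}h\,d\mu=0$. Then
\begin{equation} \label{2.4}
\bigg|\int_{\bbR}h\,\xi\,d\mu\bigg|
\leq N\|h\|_{L^1(\mu)}+\frac{\pi}{2}\,r_N(T)\,\|h\|_\infty,\quad N\in\bbN.
\end{equation}
\end{lemma}

\begin{proof}
The unitary operator $u(B)u(A)^*=I-2iTu(A)^*$ differs from $I$ by a compact
normal operator with singular values $2s_k(T)$. Hence it equals
$\prod_k e^{2i\theta_kP_k}$, where $P_k=(e_k,\cdot)e_k$, the $e_k$ are
orthonormal, $\theta_k\in[-\pi/2,\pi/2]$, and $|\sin\theta_k|=s_k(T)$. In
particular, $|\theta_k|\leq(\pi/2)s_k(T)$. Put
\[
U_k(t)=e^{2itP_k}\,e^{2i\theta_{k-1}P_{k-1}}\cdots e^{2i\theta_1P_1}\,u(A).
\]
For $k=1,2,\dots$ in turn, let $t$ run from $0$ to $\theta_k$ at unit speed. This
joins $u(A)$ to $u(B)$ in time $\tau=\sum_k|\theta_k|<\infty$ by a path as in
Lemma \ref{l2.2}, with $G=\sgn(\theta_k)P_k$ on the $k$th piece. Write
$h=g\circ u$ with $g(1)=0$. Since $h$ has mean zero, the constant $c$ drops out
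of \eqref{2.3}, and
\begin{equation} \label{2.5}
\int_{\bbR}h\,\xi\,d\mu=\sum_k\int_0^{\theta_k}\big(e_k,g(U_k(t))e_k\big)\,dt.
\end{equation}
The $k$th term has modulus at most $(\pi/2)s_k(T)\|h\|_\infty$, which we use for
$k>N$. For $k\leq N$ we bound it instead by
\begin{equation} \label{2.6}
\int_{-\pi/2}^{\pi/2}\big(e_k,|g|(U_k(t))e_k\big)\,dt
=\int_{\bbT}|g|\,dm=\|h\|_{L^1(\mu)}.
\end{equation}
The first equality in \eqref{2.6} is an identity between two positive measures of
mass $\pi$ on $\bbT$, so it suffices to check it with $|g|$ replaced by
$\zeta\mapsto\zeta^n$, $n\geq1$. As $e^{2itP_k}=I-P_k+e^{2it}P_k$, the function
\[
\big(e_k,U_k(t)^ne_k\big)=e^{2it}\big(e_k,U_k(0)U_k(t)^{n-1}e_k\big)
\]
is a polynomial in $e^{2it}$ without constant term. Thus both integrals vanish.
\end{proof}

\section{Weak Convergence of Spectral Shift Functions} \label{s3}

We now state our assumptions. The index $j=\infty$ labels the limiting pair. All
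operators act in $\cH$; varying Hilbert spaces are covered by Corollary
\ref{c3.3}.

\begin{hypothesis} \label{h3.1}
Let $j$ range over $\bbN\cup\{\infty\}$. \\
$(i)$ $H_{0,j}$ is self-adjoint and bounded from below. The operators $V_{1,j}$
and $V_{2,j}$ are closed, their domains contain $\dom(H_{0,j})$, and
\[
(V_{2,j}x,V_{1,j}y)=(V_{1,j}x,V_{2,j}y),\quad x,y\in\dom(V_{1,j})\cap\dom(V_{2,j}).
\]
$(ii)$ The operator $K_j(z)=\ol{V_{2,j}(H_{0,j}-z)^{-1}V_{1,j}^*}$ is compact for
$z\in\rho(H_{0,j})$, and $\|K_j(z)\|\to0$ as $z\downarrow-\infty$. Moreover,
\[
X_j=V_{2,j}(H_{0,j}+i)^{-1}\in\cB_2(\cH),\quad
Y_j=\ol{(H_{0,j}+i)^{-1}V_{1,j}^*}\in\cB_2(\cH).
\]
$(iii)$ Abbreviate $K_j=K_j(-i)$. As $j\to\infty$, one has
$(H_{0,j}+i)^{-1}\to(H_{0,\infty}+i)^{-1}$ strongly, and
\[
\|K_j-K_\infty\|\to0,\quad\|X_j-X_\infty\|_2\to0,\quad\|Y_j-Y_\infty\|_2\to0.
\]
\end{hypothesis}

No uniformity in $j$ is required in $(i)$ or $(ii)$.

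As in \cite{GN12}, the perturbed operators are defined by Kato's construction
(\cite{Ka66}, \cite{KK66}; see \cite[Theorem 2.3, Remark 2.4\,$(i)$, Theorem
3.2]{GLMZ05}). We apply it to the factors $V_{1,j}$ and $tV_{2,j}$, $t\in[0,1]$,
which again satisfy $(i)$ and $(ii)$. It provides a self-adjoint extension
$H_j(t)$ of $H_{0,j}+tV_{1,j}^*V_{2,j}$ with the following two properties. First,
a point $z\in\rho(H_{0,j})$ lies in $\rho(H_j(t))$ if and only if $I+tK_j(z)$ is
boundedly invertible; in particular, $I+tK_j$ is boundedly invertible. Second,
\begin{equation} \label{3.1}
(H_j(t)+i)^{-1}=(H_{0,j}+i)^{-1}-tY_j(I+tK_j)^{-1}X_j.
\end{equation}
Set $H_j=H_j(1)$. By the first property and $(ii)$, there are $a_j\in\bbR$ such
that
\begin{equation} \label{3.2}
H_j(t)\geq a_j,\quad t\in[0,1].
\end{equation}
By the second, $T_j=(H_j+i)^{-1}-(H_{0,j}+i)^{-1}$ is trace class. Hence
$\xi_j=\xi(\cdot;H_j,H_{0,j})$ is well defined, and we can state the main result.

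\begin{theorem} \label{t3.2}
Assume Hypothesis \ref{h3.1}. Then for every bounded Borel function $f$ on
$\bbR$,
\begin{equation} \label{3.3}
\lim_{j\to\infty}\int_{\bbR}\frac{\xi_j(\lambda)\,d\lambda}{\lambda^2+1}\,f(\lambda)
=\int_{\bbR}\frac{\xi_\infty(\lambda)\,d\lambda}{\lambda^2+1}\,f(\lambda).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: Averaging over the coupling constant.} By \eqref{3.1}, the path
$U(t)=u(H_j(t))=I-2i(H_j(t)+i)^{-1}$ is continuously differentiable in trace
norm, with
\[
U'(t)=2iQ_j(t),\quad Q_j(t)=Y_j(I+tK_j)^{-2}X_j.
\]
Lemma \ref{l2.2} applies with $G(t)=Q_j(t)\,\ol u(H_j(t))$. For all bounded Borel
functions $f$ it gives
\begin{equation} \label{3.4}
\int_{\bbR}f\,(\xi_j-c_j)\,d\mu=\int_0^1\tr\big(Q_j(t)\,(\ol uf)(H_j(t))\big)\,dt.
\end{equation}
Choose $a<a_j$ such that $\xi_j=0$ on $(-\infty,a)$, and take
$f=\chi_{(-\infty,a)}$. The right-hand side vanishes by \eqref{3.2}, so $c_j=0$.

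\smallskip
\emph{Step 2: Continuous $f$.} The inverses $(I+tK_\infty)^{-1}$ are bounded on
$[0,1]$ by continuity. Hence $(I+tK_j)^{-1}\to(I+tK_\infty)^{-1}$ in norm,
uniformly in $t$. By $(iii)$ and \eqref{3.1}, it follows that
\begin{equation} \label{3.5}
\sup_{t\in[0,1]}\|Q_j(t)-Q_\infty(t)\|_1\to0,\qquad\|T_j-T_\infty\|_1\to0,
\end{equation}
and that $(H_j(t)+i)^{-1}\to(H_\infty(t)+i)^{-1}$ strongly for each $t$. Strong
resolvent convergence implies $\varphi(H_j(t))\to\varphi(H_\infty(t))$ strongly
for all $\varphi\in C_b(\bbR)$ \cite[Theorems VIII.19, VIII.20]{RS80}. Thus, for
$f\in C_b(\bbR)$, the integrand on the right of \eqref{3.4} converges for each
$t$ to its counterpart with $j=\infty$. It is bounded by
$\|f\|_\infty\sup_{j,t}\|Q_j(t)\|_1<\infty$. Dominated convergence proves
\eqref{3.3} for $f\in C_b(\bbR)$.

\smallskip
\emph{Step 3: Measurable $f$.} Let $f=g\circ u$ with $|g|\leq1$, and let $g_\ell$
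be the Fej\'er means of $g$. Then $g_\ell\circ u\in C_b(\bbR)$, and
$h_\ell=f-g_\ell\circ u$ satisfies $\int_{\bbR}h_\ell\,d\mu=0$,
$\|h_\ell\|_\infty\leq2$, and $\|h_\ell\|_{L^1(\mu)}\to0$. Apply Step 2 to
$g_\ell\circ u$ and Lemma \ref{l2.3} to $h_\ell$. Since
$r_N(T_j)\to r_N(T_\infty)$ by \eqref{3.5},
\[
\limsup_{j\to\infty}\bigg|\int_{\bbR}f\,(\xi_j-\xi_\infty)\,d\mu\bigg|
\leq2N\|h_\ell\|_{L^1(\mu)}+2\pi\,r_N(T_\infty).
\]
Let $\ell\to\infty$ and then $N\to\infty$.
\end{proof}

In \cite{GN12}, the operators with index $j\in\bbN$ act in closed subspaces
$\cH_j$ of $\cH$, and the limiting operators carry no index. That setting is a
special case of ours.

\begin{corollary} \label{c3.3}
Assume either \cite[Hypothesis 3.9]{GN12} or its Hilbert--Schmidt variant at the
end of \cite[Sect.\ 3]{GN12}. Then \eqref{1.1} holds for every bounded Borel
function $f$. In particular,
\begin{equation} \label{3.6}
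\lim_{j\to\infty}\int_S\xi_j\,d\mu=\int_S\xi\,d\mu,\qquad
\lim_{j\to\infty}\int_{\bbR}\xi_j\,\psi\,d\lambda=\int_{\bbR}\xi\,\psi\,d\lambda,
\end{equation}
for every Borel set $S\subseteq\bbR$ and every bounded Borel function $\psi$ of
compact support.
\end{corollary}

\begin{proof}
Extend $H_{0,j}$, $V_{1,j}$, and $V_{2,j}$ by zero on $\cH_j^\perp$. Then
\eqref{3.1} at $t=1$ defines $H_j\oplus0$, with $H_j$ as in \cite{GN12}. The
trace in \eqref{2.1} is unchanged, and hence so is $\xi_j$.

Items $(ii)$, $(iii)$, and $(vi)$ of \cite[Hypothesis 3.1]{GN12} now give our
$(i)$ and $(ii)$. (Compactness of $K_j(z)$ extends from $z=-i$ to
$\rho(H_{0,j})$ because $K_j(z)-K_j=(z+i)V_{2,j}(H_{0,j}-z)^{-1}Y_j$.) Items
$(iv)$ and $(v)$ there, taken at $z=-i$, give our $(iii)$. The conditions on
$K_j(\cdot)$ are imposed there in $\cB_1(\cH)$, or in $\cB_2(\cH)$ in the
variant, and either norm dominates the operator norm. Thus Theorem \ref{t3.2}
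applies. For \eqref{3.6}, take $f=\chi_S$ and $f=(\lambda^2+1)\psi$.
\end{proof}

Corollary \ref{c3.3} contains all assertions of \cite[Theorems 3.10 and 3.13,
Corollaries 3.11, 3.14, and 3.15]{GN12} and of their Hilbert--Schmidt versions.
The assumptions made there on form domains, on self-adjointness of $V_1^*V_2$,
and on $V_\pm$ (items $(vii)$ and $(viii)$) were not used.

\begin{remark} \label{r3.4}
$(i)$ Weak convergence in $L^1(\mu)$ cannot be replaced by norm convergence, which
fails whenever the $\xi_j$, $j\in\bbN$, are integer-valued and $\xi_\infty$ is
not. \\
$(ii)$ The coupling constant is what controls the normalization of $\xi_j$ in the
absence of a common lower bound. Convergence at $t=0$ and $t=1$ alone would not
suffice. Indeed, let $\Pi_j$ project onto the $j$th vector of an orthonormal
sequence. Both $\pm j\Pi_j$ tend to $0$ in the strong resolvent sense, and their
resolvent difference tends to $0$ in trace norm. Yet
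$\xi(\cdot;j\Pi_j,-j\Pi_j)=\chi_{(-j,j)}$ tends to $1$.
\end{remark}

\section{An Application to Schr\"odinger Operators} \label{s4}

We end with an illustration of Theorem \ref{t3.2}. Let $d\in\{1,2,3\}$, and let
$\Omega_1\subseteq\Omega_2\subseteq\cdots$ be nonempty open sets with union
$\Omega_\infty=\bbR^d$. Let $-\Delta_j$ be the Dirichlet Laplacian on $\Omega_j$,
and for $E>0$ let $\Gamma_j(E;x,y)$ be the integral kernel of
$(-\Delta_j+E)^{-1}$, extended by zero. We use the standard fact that
$0\leq\Gamma_j\uparrow\Gamma_\infty$ a.e.\ as $j\to\infty$ (see
\cite[Sect.\ 2.1]{Da89}). Suppose that $V\in L^1(\bbR^d)$ is real-valued and
\begin{equation} \label{4.1}
\int_{\bbR^{2d}}|V(x)|\,\Gamma_\infty(1;x,y)^2\,|V(y)|\,dx\,dy<\infty.
\end{equation}
Condition \eqref{4.1} is automatic for $d=1$, and it holds for the potentials
considered in \cite[Sect.\ 4]{GN12} for $d=2,3$.

\begin{corollary} \label{c4.1}
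Under these assumptions, $\xi_j=\xi(\cdot;-\Delta_j+V|_{\Omega_j},-\Delta_j)$
satisfies \eqref{3.3} for every bounded Borel function $f$.
\end{corollary}

\begin{proof}
In $L^2(\bbR^d)$, put $H_{0,j}=-\Delta_j\oplus0$,
$V_{1,j}=\chi_{\Omega_j}|V|^{1/2}$, and $V_{2,j}=\sgn(V)V_{1,j}$. By dominated
convergence, $(H_{0,j}+1)^{-1}\to(H_{0,\infty}+1)^{-1}$ strongly, so
$H_{0,j}\to H_{0,\infty}$ in the strong resolvent sense. The kernels of
\[
\widetilde X_j=V_{2,j}(H_{0,j}+1)^{-1},\quad
\widetilde Y_j=\ol{(H_{0,j}+1)^{-1}V_{1,j}^*},\quad K_j(-1)
\]
converge a.e.\ to those with $j=\infty$ and are dominated by them in modulus. The
latter are square integrable, by \eqref{4.1} and because $V\in L^1(\bbR^d)$ and
$\Gamma_\infty(1;0,\cdot)\in L^2(\bbR^d)$. So all three sequences converge in
$\cB_2(L^2(\bbR^d))$. Since $\Gamma_\infty(E;\cdot,\cdot)\downarrow0$ a.e.\ as
$E\to\infty$, dominated convergence also gives $\|K_j(-E)\|_2\to0$.

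Finally, $M_j=I+(1-i)(H_{0,j}+i)^{-1}$ and $M_j^*$ converge strongly, and the
resolvent identity gives
\[
X_j=\widetilde X_jM_j,\quad Y_j=M_j\widetilde Y_j,\quad
K_j=K_j(-1)+(1-i)\widetilde X_jY_j.
\]
Hence Hypothesis \ref{h3.1} holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al87} A.\ B.\ Aleksandrov, \emph{Multiplicity of boundary values of inner
functions}, Izv. Akad. Nauk Armyan. SSR Ser. Mat. \textbf{22}, 490--503 (1987).

\bibitem{AP16} A.\ B.\ Aleksandrov and V.\ V.\ Peller, \emph{Krein's trace formula
for unitary operators and operator Lipschitz functions}, Funct. Anal. Appl.
\textbf{50}, 167--175 (2016); arXiv:1611.01630.

\bibitem{BS75} M.\ Sh.\ Birman and M.\ Z.\ Solomyak, \emph{Remarks on the spectral
shift function}, J. Soviet Math. \textbf{3}, 408--419 (1975).

\bibitem{BM12} V.\ Borovyk and K.\ A.\ Makarov, \emph{On the weak and ergodic limit
of the spectral shift function}, Lett. Math. Phys. \textbf{100}, 1--15 (2012).

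\bibitem{CGLNPS16} A.\ Carey, F.\ Gesztesy, G.\ Levitina, R.\ Nichols, D.\ Potapov,
and F.\ Sukochev, \emph{Double operator integral methods applied to continuity of
spectral shift functions}, J. Spectr. Theory \textbf{6}, 747--779 (2016).

\bibitem{CHN01} J.-M.\ Combes, P.\ D.\ Hislop, and S.\ Nakamura, \emph{The
$L^p$-theory of the spectral shift function, the Wegner estimate, and the
integrated density of states for some random operators}, Commun. Math. Phys.
\textbf{218}, 113--130 (2001).

\bibitem{CINP22} C.\ Connard, B.\ Ingimarson, R.\ Nichols, and A.\ Paul, \emph{Weak
convergence of spectral shift functions revisited}, arXiv:2211.14970.

\bibitem{Da89} E.\ B.\ Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge
Univ. Press, Cambridge, 1989.

\bibitem{GKS95} R.\ Geisler, V.\ Kostrykin, and R.\ Schrader, \emph{Concavity
properties of Krein's spectral shift function}, Rev. Math. Phys. \textbf{7},
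161--181 (1995).

\bibitem{GLMZ05} F.\ Gesztesy, Y.\ Latushkin, M.\ Mitrea, and M.\ Zinchenko,
\emph{Non-self-adjoint operators, infinite determinants, and some applications},
Russ. J. Math. Phys. \textbf{12}, 443--471 (2005); arXiv:math/0511371.

\bibitem{GN12a} F.\ Gesztesy and R.\ Nichols, \emph{Weak convergence of spectral
shift functions for one-dimensional Schr\"odinger operators}, Math. Nachr.
\textbf{285}, 1799--1838 (2012).

\bibitem{GN12} F.\ Gesztesy and R.\ Nichols, \emph{An abstract approach to weak
convergence of spectral shift functions and applications to multi-dimensional
Schr\"odinger operators}, J. Spectr. Theory \textbf{2}, 225--266 (2012). Numbering
refers to arXiv:1111.0096.

\bibitem{HM10} P.\ D.\ Hislop and P.\ M\"uller, \emph{The spectral shift function
for compactly supported perturbations of Schr\"odinger operators on large bounded
domains}, Proc. Amer. Math. Soc. \textbf{138}, 2141--2150 (2010).

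\bibitem{HS02} D.\ Hundertmark and B.\ Simon, \emph{An optimal $L^p$-bound on the
Krein spectral shift function}, J. Anal. Math. \textbf{87}, 199--208 (2002).

\bibitem{Ka66} T.\ Kato, \emph{Wave operators and similarity for some
non-selfadjoint operators}, Math. Ann. \textbf{162}, 258--279 (1966).

\bibitem{Ki87} W.\ Kirsch, \emph{Small perturbations and the eigenvalues of the
Laplacian on large bounded domains}, Proc. Amer. Math. Soc. \textbf{101},
509--512 (1987).

\bibitem{KK66} R.\ Konno and S.\ T.\ Kuroda, \emph{On the finiteness of perturbed
eigenvalues}, J. Fac. Sci. Univ. Tokyo Sect. I \textbf{13}, 55--63 (1966).

\bibitem{Kr62} M.\ G.\ Krein, \emph{On perturbation determinants and a trace formula
for unitary and self-adjoint operators}, Dokl. Akad. Nauk SSSR \textbf{144},
268--271 (1962).

\bibitem{RS80} M.\ Reed and B.\ Simon, \emph{Methods of Modern Mathematical
Physics. I: Functional Analysis}, rev. ed., Academic Press, New York, 1980.

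\bibitem{Si98} B.\ Simon, \emph{Spectral averaging and the Krein spectral shift},
Proc. Amer. Math. Soc. \textbf{126}, 1409--1413 (1998).

\bibitem{Ya92} D.\ R.\ Yafaev, \emph{Mathematical Scattering Theory. General
Theory}, Amer. Math. Soc., Providence, RI, 1992.

\end{thebibliography}

\end{document}
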